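# Complete Genesis in Minimally Modified Gravity, Weakly Coupled to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a Genesis cosmology in VCDM, a type-II minimally modified gravity, that runs from Minkowski spacetime to a radiation-like era of general relativity. The only matter field is a canonical scalar. The spacetime is geodesically complete, and accelerated expansion can end after about one e-fold. The scalar mode is never a ghost, and its squared sound speed is positive at all times above an explicit infrared scale, which can lie far outside the present horizon. The curvature spectrum after the exit is derived analytically, with an error bound. It is a power law with any prescribed index $1/2\le n_s\le1$. Finally, we solve the nonlinear constraints and prove that the gravitational interactions form a convergent series with a Planckian radius, uniformly in time. The sum of all classical vertices is small at energies between the background scale and the Planck scale. This also holds throughout the Genesis model of Ganz, Martens, Mukohyama and Petrov, where weak coupling was known only at cubic order in the asymptotic past.

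## 1 Introduction

In a Genesis cosmology, expansion starts from flat spacetime in the infinite past [1]. To replace inflation, such a model must reach a decelerating era of general relativity (GR) with a red curvature spectrum on super-Hubble scales. It must also remain stable and weakly coupled on the way.

These requirements are difficult to combine. Horndeski theories obey no-go theorems [2, 3], although stable solutions that end in GR exist beyond Horndeski [4]. Within Horndeski theory, the effective Planck mass can be made to vanish in the past, at the price of incomplete graviton geodesics. Such models can pass power counting at all orders [5], but the complete model of [6] needs a spectator field for its red tilt. A red tilt without a spectator was obtained in [7], with interactions examined at cubic order. In GR, non-inflationary attractors of one canonical scalar give at most about five decades of scale-invariant, weakly coupled modes [8].

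VCDM [9] modifies gravity without adding a propagating mode. Its cubic interactions were studied in [10], and those of the related cuscuton theory in [11]. Ganz, Martens, Mukohyama and Petrov [12] recently constructed a VCDM Genesis phase with a canonical scalar. They found a red spectrum numerically and showed that, at fixed generic momenta, the cubic couplings vanish or become Planck suppressed in the asymptotic past. They left open the higher orders and the matching to a later era. (Cuscuton Genesis is the subject of [13], which we could not consult. We claim no priority for the existence of a linearly stable background.)

In this work we address both open problems. We first give an explicit background on which GR becomes exact at a finite time. Every observable mode has a positive squared sound speed at all times, which is not the case in [12]. We derive the conserved spectrum in the GR era, and in an example the power law covers about twenty decades. As in [12], the fluctuations come from a tachyonic mass close to $-2/t^2$. This mechanism, and the tilt obtained by deforming it, are familiar from ekpyrotic and conformal models [14, 15].

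We then bound the interactions of every order. The method is York's reduction on slices of constant mean curvature [16], which has been applied to the cuscuton in [17] and to cosmological perturbations in [18]. The new ingredient is a convergence estimate that is uniform in the background, including its Minkowski limit. It allows finite times, soft internal momenta and the singular surface excluded in [12].

Section 2 describes the background and the reduced Hamiltonian. Section 3 treats linear perturbations, section 4 treats interactions, and section 5 concludes. Appendices A and B contain the estimates.

We write $M$ for the reduced Planck mass. Unless stated otherwise, $C$ and the constants implicit in $O(\cdot)$ are independent of time, momentum and model parameters. The relation $f\asymp g$ means $g/C\le f\le Cg$.

## 2 The VCDM model

### 2.1 General description

After elimination of an algebraic multiplier, the action is [9, 12]

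$$
S=\int d^4x\,N\sqrt\gamma\left[\frac{M^2}{2}\Big({}^{(3)}R+K_{ij}K^{ij}-\frac{K^2}{3}+\frac43\varphi K-\frac{2\lambda^i}{N}\partial_i\varphi\Big)+\varrho(\varphi)-\frac12(\partial\chi)^2-U(\chi)\right],\tag{2.1}
$$

where $\varrho=M^2(\varphi^2/3-V)$ and $V(\varphi)$ is the VCDM potential. The multiplier $\lambda^i$ imposes $\varphi=\phi(t)$. On a flat background with proper time $t$ and $v\equiv\dot{\bar\chi}\ne0$, the field equations are equivalent to

$$
\varrho(\phi)=\frac{v^2}{2}+U,\qquad \dot\phi=\frac{3v^2}{2M^2},\qquad \varrho_{,\phi}=-2M^2H.\tag{2.2}
$$

They imply $\dot v+3Hv+U_{,\chi}=0$.

### 2.2 A condition on the exit

The background of [12] is

$$
a^2=e^{y},\qquad y=\frac{2(1+d)}{d}T^{-d},\qquad \bar\chi=\chi_1\ln T+\text{const},\tag{2.3}
$$

where $T=1+\tau/\tau_B\ge1$ in terms of conformal time, and $\chi_1^2=\alpha_0(1+d)^2M^2$. Its endpoint density is given by eq. (2.16) of [12]. The exponential integrals there obey $E_{-r}(y)\le e^{-y}/(y-r)$ for $0\le r<y$, so

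$$
\frac{a^2\rho\,\tau_B^2}{3M^2}\le\alpha_0(1+d)^2\Big(\frac12+\frac{4}{9d}\Big)<6\alpha_0,\qquad 0.1\le d\le0.4.\tag{2.4}
$$

Suppose that this energy is converted at once into matter obeying the strong energy condition. Then $a^2\rho$ cannot increase during the expansion. For the scanned values $\alpha_0\le10^{-21}$, any later era with $3M^2H^2=\rho$ has $aH|\tau_B|<10^{-10}$. The scanned modes have $k|\tau_B|\ge10^{-9}$, so they are never super-Hubble in that era.

Direct reheating of this energy therefore cannot give the observed perturbations. We will instead restore GR while the potential energy is still much larger than the kinetic energy, and release it afterwards.

### 2.3 Genesis background

Choose $H_*>0$, $1\le p\le3/2$, $\beta\ge6$ and $0<\delta\le1/\beta$. Set $\mu=\beta H_*$ and $x=\mu t$, and let primes denote $d/dx$. We define

$$
\ell=\ln(1+e^{-x/p}),\quad Q=\ell^{-p},\quad L=\frac2\beta\ln(1+\delta Q),\quad F=[\max(-x,0)]^{12}.\tag{2.5}
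$$

For all real $t$, the background is

$$
H=\frac{H_E}{1+F},\qquad H_E=\frac{H_*}{1+L},\qquad v^2=-2M^2\dot H_E=\frac{4M^2H_*^2\,\delta Q'}{(1+\delta Q)(1+L)^2},\tag{2.6}
$$

with $v>0$ and $a(-\infty)=1$. Here $\delta Q$ always denotes the product of $\delta$ and $Q$. Differentiation gives

$$
\frac{Q'}{Q}=\frac{1-e^{-\ell}}{\ell},\qquad \frac{Q''}{Q'}=\frac1p\Big[(p+1)\frac{1-e^{-\ell}}{\ell}-e^{-\ell}\Big].\tag{2.7}
$$

Both ratios are positive and increase with $x$. For the second, this follows from $e^\ell-1-\ell>\ell^2/2$ and $p\ge1$. For $x<0$ we have $\ell\ge|x|/p$, and hence

$$
\frac{L'}{1+L}\le\frac{L'}{L}\le\frac{Q'}{Q}\le\frac p{|x|},\qquad \frac{Q''}{Q'}\le\frac{p+1}{|x|},\qquad Q'<1.3,\qquad a\le e^{12/(11\beta)}<1.2.\tag{2.8}
$$

In the past, $H\simeq H_*|x|^{-12}$. Since $L'<\delta$ for $x<0$, eq. (2.8) gives $\dot H>0$ for $x\le-\delta^{1/11}$. This is the Genesis phase.

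For $t\ge0$ we have $H=H_E$, and $\epsilon\equiv-\dot H/H^2$ equals

$$
\epsilon_E\equiv\beta L'=2\,\frac{Q'}{Q}\,\frac{\delta Q}{1+\delta Q}.\tag{2.9}
$$

This function increases to $2$, so $a\propto t^{1/2}$ at late times. We define the exit time $x_e=\mu t_e$ by $\delta Q(x_e)=1$. Since $Q\ge e^x$, we have $\epsilon>1$ by $x=1+\ln(1/\delta)$. The expansion from the infinite past to the end of acceleration therefore satisfies

$$
\ln a_{\rm end}\le\frac{3+\ln(1/\delta)}{\beta}.\tag{2.10}
$$

### 2.4 Reconstruction of the potentials

Equations (2.2) are solved by

$$
\phi=-3H_E,\qquad \varrho=3\int_t^\infty Hv^2\,dt',\qquad U=\varrho-\frac{v^2}{2},\qquad V=\frac{3}{M^2}\int_t^\infty(H_E-H)v^2\,dt'.\tag{2.11}
$$

Both $\phi$ and $\bar\chi$ increase strictly, so these formulas define bounded potentials $V(\varphi)$ and $U(\chi)$. For $p>1$ the field starts at a finite value, below which we continue $U$ as a constant.

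For $t\ge0$ the potential $V$ vanishes identically. With perturbations that decay at spatial infinity, the theory is then GR in the slicing $K=-\phi$ [19].

### 2.5 Reduced Hamiltonian

Consider any solution of (2.2) with $v\ne0$, and perturbations that decay at infinity. The $\varphi$ equation only determines the divergence of $\lambda^i$. Integrating the term $\varphi K$ by parts gives

$$
S=\int dt\,d^3x\,\big[\pi^{ij}\dot\gamma_{ij}+\pi_\chi\dot\chi-v^2\sqrt\gamma-N\mathcal C-N^i\mathcal C_i\big].\tag{2.12}
$$

Here $\pi^{ij}$ is traceless, $\mathcal C_i$ is the usual momentum constraint, and

$$
\mathcal C=\frac{2\pi^{ij}\pi_{ij}}{M^2\sqrt\gamma}+\frac{\pi_\chi^2}{2\sqrt\gamma}+\sqrt\gamma\Big[\frac12\gamma^{ij}\partial_i\chi\partial_j\chi-\frac{M^2}{2}{}^{(3)}R+U-\varrho\Big].
$$

At a given time, we rescale the coordinates so that $a=1$ and write

$$
\begin{gathered}
\gamma_{ij}=\psi^4g_{ij},\quad \psi=1+u,\quad g_{ij}=\delta_{ij}+h_{ij},\quad \chi=\bar\chi+\xi,\quad \pi_\chi=v+P,\\
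\pi^{ij}=\psi^{-4}\Pi^{ij},\quad \Pi^{ij}=s^{ij}-\tfrac13\delta^{ij}h_{kl}s^{kl},\quad s=s_T+b.
\end{gathered}\tag{2.13}
$$

The spatial gauge is fixed by taking $h$ transverse and traceless. The tensors $s_T$ and $b$ are the transverse and longitudinal parts of the flat-traceless tensor $s$. Since $\int\pi^{ij}d\gamma_{ij}=\int s_T^{ij}dh_{ij}$, the canonical pairs in comoving coordinates are exactly $(\xi,a^3P)$ and $(h,a^3s_T)$.

The momentum constraint does not contain $\psi$:

$$
\partial_jb^{ij}=\partial_j\Big[\tfrac12v\xi\,\delta^{ij}+s^{ij}-g_{ik}\Pi^{kj}\Big]+\tfrac12\big(\Pi^{jk}\partial_ih_{jk}+P\partial_i\xi\big).\tag{2.14}
$$

Set $\mathcal U=U(\bar\chi+\xi)-U(\bar\chi)$ and $m^2=3v^2/(2M^2)$. Using ${}^{(3)}R=\psi^{-4}R_g-8\psi^{-5}\Delta_g\psi$, the constraint $\mathcal C/\psi=0$ becomes $4M^2(-\Delta+m^2)u=\mathcal S$, where

$$
\begin{aligned}
\mathcal S={}&4M^2\partial_i\big[(\sqrt g\,g^{ij}-\delta^{ij})\partial_ju\big]+\frac{\psi\sqrt g}{2}\big(|\partial\xi|_g^2-M^2R_g\big)+\psi^5\sqrt g\;\mathcal U\\
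&+\frac{\psi^{-7}}{\sqrt g}\Big(\frac{2|\Pi|_g^2}{M^2}+vP+\frac{P^2}{2}\Big)+\frac{v^2}{2}\Big(\frac{\psi^{-7}}{\sqrt g}-\psi^5\sqrt g+12u\Big).
\end{aligned}\tag{2.15}
$$

On the constraint surface, the Hamiltonian in (2.12) is $v^2\int(\psi^6\sqrt g-1)$ after subtracting its background value. Because $\int\mathcal S=6v^2\int u$, this equals

$$
\mathsf E=\int d^3x\,\big[\mathcal S+v^2(\psi^6\sqrt g-1-6u)\big].\tag{2.16}
$$

The time-dependent shift to $(\xi,P)$ removes the linear terms. The exact Hamiltonian of the perturbations is

$$
\mathsf H=\mathsf E-\int d^3x\,(vP+U_{,\chi}\xi).\tag{2.17}
$$

## 3 Linear perturbations

At first order, eq. (2.14) gives $b_{ij}=\frac34v\xi(\hat k_i\hat k_j-\delta_{ij}/3)$. With $\zeta=2u$, the scalar part of the quadratic Hamiltonian $\mathsf H_2$ has density

$$
\frac{P^2}{2}+\frac12\Big(\frac{k^2}{a^2}+U_{,\chi\chi}+m^2\Big)\xi^2+\frac\zeta2(5U_{,\chi}\xi-7vP)+6v^2\zeta^2,\qquad \zeta=\frac{vP+U_{,\chi}\xi}{D},\tag{3.1}
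$$

where $D=2M^2k^2/a^2+3v^2$. The coefficient of $P^2/2$ is $(1-3v^2/D)(1-4v^2/D)$. This is the inverse of the $\delta\chi$ kinetic coefficient of [12], whose pole is thus a regular point of the Hamiltonian.

The curvature perturbation is $\mathcal R=\zeta-H\xi/v$. Its Lagrangian in conformal time is $\frac12M^2z^2(|\partial_\tau\mathcal R|^2-c_{\mathcal R}^2k^2|\mathcal R|^2)$, with coefficients given in eqs. (3.11)–(3.16) of [12]. Define

$$
\mathcal H=aH,\quad \alpha=\frac{v^2}{M^2H^2},\quad \sigma=\alpha-2\epsilon,\quad \sigma_N=\frac{d\sigma}{d\ln a},\quad \Gamma=-\frac{d\ln(a^6v^2\sigma)}{d\ln a}.
$$

Those coefficients then take the form

$$
z^2=\frac{2a^2\alpha\,(2k^2+3\alpha\mathcal H^2)}{4k^2+\alpha\mathcal H^2(6+\sigma)},\qquad c_{\mathcal R}^2=\frac{8k^4+k^2\mathcal H^2B_1+\mathcal H^4B_2}{8k^4+k^2\mathcal H^2A_1+\mathcal H^4A_2},\tag{3.2}
$$

$$
\begin{aligned}
A_1&=2\alpha(12+\sigma),& B_1&=A_1+4\sigma\Gamma,\\
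A_2&=3\alpha^2(6+\sigma),& B_2&=\alpha\big[(3\alpha-4\sigma)(6+\sigma)-6\sigma_N\big].
\end{aligned}\tag{3.3}
$$

### 3.1 Stability

#### 3.1.1 Kinetic coefficient and sound speed

For $t\ge0$ we have $\sigma=0$, so $z^2=2a^2\epsilon$ and $c_{\mathcal R}^2=1$. For $t<0$,

$$
\sigma=2\beta\big[L'F(1+F)+(1+L)|F'|\big]>0.\tag{3.4}
$$

Thus $z^2>0$ for every momentum and time.

By (2.8), each of the two terms in (3.4) has logarithmic derivative at most $-(11-p)/|x|$. In addition,

$$
(\ln v^2)'\le\frac{p+1}{|x|},\qquad (\ln a)'\le\frac1{6|x|},\qquad -\epsilon\,(\ln a)'=(\ln H)'\le\frac{12}{|x|}.
$$

It follows that $\Gamma(\ln a)'\ge(9-2p)/|x|\ge6/|x|$, so $2\Gamma\ge-\epsilon$. It also follows that $-\sigma_N\ge4\sigma$. Substitution in (3.3) gives

$$
B_1\ge\sigma(\alpha+4\Gamma)\ge\sigma^2,\qquad B_2\ge-4\alpha\sigma^2.
$$

The numerator of $c_{\mathcal R}^2$ is therefore at least $8k^4+\sigma^2\mathcal H^2(k^2-4\alpha\mathcal H^2)$. Equations (2.6) and (2.8) give $4\alpha\mathcal H^2\le16a^2\delta Q'H_*^2<36\delta H_*^2$. We conclude that

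$$
c_{\mathcal R}^2>0\quad\text{at all times for}\quad k\ge k_{\rm IR}\equiv6\sqrt\delta\,H_*.\tag{3.5}
$$

At any fixed time, $c_{\mathcal R}^2\to1$ in the ultraviolet.

For comparison, on the background (2.3) the same formulas give $c_{\mathcal R}^2k^2\simeq k^2-(1+d)(2-d)/\tau^2$ for $\alpha_0\to0$ and $T\gg1$. There the scale-invariant modes themselves cross the negative region.

#### 3.1.2 The infrared region cannot be removed

Equation (3.3) implies

$$
\frac{d}{dt}\frac{6a}{H(6+\sigma)}=a+\frac{aB_2}{\alpha(6+\sigma)^2}.\tag{3.6}
$$

In any Genesis phase, $H>0$ and $\sigma>0$, so the differentiated quantity is positive. If $B_2\ge0$ on a past half-line, integration would make it negative, because $\int_{-\infty}a\,dt$ diverges. This is the argument of [2, 3], applied at $k\to0$. Hence every VCDM Genesis with a rolling canonical scalar has $c_{\mathcal R}^2<0$ for sufficiently small $k$ at some time, and an infrared threshold as in (3.5) is necessary.

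### 3.2 Evolution of the curvature perturbation and power spectrum

We choose the Minkowski vacuum, $\xi_k\to e^{-ikt}/\sqrt{2k}$ as $t\to-\infty$. For $t\ge t_e$ and $k\le H_*$, define

$$
\varepsilon=\beta\frac{k_{\rm IR}^2}{k^2}+\frac k\mu+k^2\tau^2,\qquad \tau=\int_0^t\frac{dt'}{a}.\tag{3.7}
$$

At late times $\tau\simeq1/(aH)$, so the last term is small outside the Hubble radius. Appendix A proves that, for sufficiently small $\varepsilon$,

$$
\boxed{\;\mathcal P_{\mathcal R}(k,t)=\mathcal T^2\,\frac{2^p\,\Gamma_{\rm E}(1+p/2)^2}{8\pi^3p^{\,p+1}}\,\frac{\mu^2}{\delta M^2}\Big(\frac k\mu\Big)^{1-p}\big[1+O(\varepsilon)\big].\;}\tag{3.8}
$$

Here $\Gamma_{\rm E}$ is Euler's function. The factor $\mathcal T$, given in (A.8), is independent of $k$ and $t$ and obeys $1-C\delta\le\mathcal T\le1+C/\beta$. Up to the stated error, the spectrum is conserved and is a power law with

$$
n_s=2-p.
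$$

As an example, take

$$
p=1.035,\qquad \beta=100,\qquad H_*=10^{-10}\ {\rm GeV},\qquad \delta=1.5\times10^{-46}.\tag{3.9}
$$

Acceleration ends within $1.1$ e-folds, at $\rho^{1/4}\simeq2\times10^4$ GeV. To locate the observed scales, assume that the scalar decays during the radiation-like era into a Standard Model plasma with $g_*=106.75$. Entropy conservation then maps $0.05\ {\rm Mpc}^{-1}$ to $k_*\simeq10^{-22}$ GeV.

With $\mathcal T\simeq1$, eq. (3.8) gives $\mathcal P_{\mathcal R}(k_*)\simeq2.1\times10^{-9}$ and $n_s=0.965$, in agreement with Planck [20]. The power law holds for $10^{-31}\ {\rm GeV}\ll k\ll10^{-10}$ GeV, and $k_{\rm IR}/k_*\sim10^{-10}$. The bound of [8] does not apply, because the modes freeze before GR is restored.

### 3.3 Tensor modes

Tensor modes obey $\partial_t(a^3\dot h)+ak^2h=0$ [12]. In the norm $k|h|+|a^3\dot h|$, their evolution up to $t=0$ differs from the flat one by a relative amount $O\big(k\int_{-\infty}^0(a-1)dt\big)=O(k/\mu)$. For $t>0$ we integrate the equation twice, as in appendix A.3. This gives

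$$
\mathcal P_h=\frac{2k^2}{\pi^2M^2}\big[1+O(k/H_*+k^2\tau^2)\big],\tag{3.10}
$$

which is negligible on observed scales.

### 3.4 Geodesic completeness

Proper time covers the real line, and $a\ge1$. The null affine length $\int a\,dt$ therefore diverges at both ends. So does the timelike length $\int a\,dt/\sqrt{a^2+q^2}$ for any conserved momentum $q$. The spacetime is causally geodesically complete, and its curvature is bounded. Matter and gravitons both propagate on this metric.

## 4 Interactions at all orders

We use the customary criterion for weak coupling [5, 8]. The nonquadratic terms must be small compared with the quadratic ones on fluctuations of size $1/E$ and canonical amplitude $E$. We apply it to the sum of all vertices.

### 4.1 Convergence of the gravitational vertices

It is useful first to regard $\mathcal U$ as an independent field, so that $\mathsf E$ is a functional of $X=(h,s_T,\xi,P,\mathcal U)$. Measuring lengths in units of $1/E$, define

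$$
\|X\|=\|h\|_{W^{2,2}}+\frac{\|s_T\|_{W^{1,2}}}{M^2E}+\frac{\|\xi\|_{W^{2,2}\cap L^1}}{M}+\frac{\|P\|_{W^{1,2}\cap L^1}}{ME}+\frac{\|\mathcal U\|_{L^1\cap L^2}}{M^2E^2}.\tag{4.1}
$$

Here $W^{j,2}$ is the Sobolev space with $j$ square-integrable derivatives. Appendix B proves the following statement.

*For each $C_0$ there are constants $r,C>0$ such that, whenever $|v|\le C_0ME$ and $\|X\|<r$, the constraints have a unique small solution. Moreover $\mathsf E=\sum_{n\ge1}\mathsf E_n$, where $\mathsf E_n$ is homogeneous of degree $n$ in $X$, and*

$$
|\mathsf E_n|\le C\frac{M^2}{E}\Big(\frac{\|X\|}{r}\Big)^n,\qquad |\mathsf E_n-\mathsf E_n^{\rm GR}|\le C\frac{|v|}{ME}\frac{M^2}{E}\Big(\frac{\|X\|}{r}\Big)^n.\tag{4.2}
$$

The functional $\mathsf E^{\rm GR}$ is (2.16) at $v=0$, which is the ADM energy of GR on a maximal slice. The constants depend only on $C_0$, and no momentum configuration is excluded. By polarization, vertices with $n$ different wave packets obey the same bounds with $r$ replaced by $r/e$.

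### 4.2 Absence of strong coupling below $M$

We now restore the dependence of $\mathcal U$ on $\xi$. Suppose that there are a Lipschitz function $\omega(\chi)\ge0$ and a number $\lambda\le1$ such that

$$
\begin{aligned}
&|\omega_{,\chi}|\le C_0\lambda,\qquad |U_{,\chi\chi\chi}|\le C_0\lambda\omega&&\text{for all }\chi,\\
&|v|\le C_0M\omega,\qquad |U_{,\chi}|\le C_0M\omega^2,\qquad |U_{,\chi\chi}|\le C_0\omega^2&&\text{on the background}.
\end{aligned}\tag{4.3}
$$

The value $\omega(\bar\chi)$ is the characteristic rate of the background.

Consider a fluctuation of amplitude $A$, meaning that the first four terms in (4.1) sum to at most $A/M$. Take $E\ge\omega(\bar\chi)$ and $A\le\min(E/\lambda,M/C)$. Sobolev's inequality gives $|\xi|\le CA$. Between $\bar\chi$ and $\bar\chi+\xi$ we therefore have $\omega\le CE$, and Taylor's theorem gives

$$
\mathcal U=U_{,\chi}\xi+\tfrac12U_{,\chi\chi}\xi^2+\mathcal U_3,\qquad |\mathcal U_3|\le C\lambda E|\xi|^3.
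$$

Let $X_1$ be $X$ with $\mathcal U$ replaced by $U_{,\chi}\xi$. Then $\|X_1\|\le CA/M$ and $\|X-X_1\|\le C(A/M)^2$. Since $\mathsf E_1=\int(vP+\mathcal U)$,

$$
\mathsf H-\mathsf H_2=\int d^3x\,\mathcal U_3+\mathsf E_2(X)-\mathsf E_2(X_1)+\sum_{n\ge3}\mathsf E_n(X).
$$

The first term is $O(\lambda A^3/E^2)$. By (4.2), the rest is $O(A^3/(ME))$. Hence

$$
\boxed{\;|\mathsf H-\mathsf H_2|\le C\,\frac{A^2}{E}\Big(\frac AM+\lambda\frac AE\Big).\;}\tag{4.4}
$$

The free energy of a packet of size $1/E$ and amplitude $A$ is of order $A^2/E$. For $A=E$, all scalar, tensor and mixed interactions together therefore have relative size $O(E/M+\lambda)$. For small $\lambda$, the theory is weakly coupled at every time throughout $\omega\le E\ll M$.

It remains to check (4.3). For our background, appendix A.1 does so with

$$
\omega=\frac{\mu}{1+{\rm dist}(x,[0,x_e])},\qquad \lambda=\frac{\mu^2}{2\sqrt\delta\,MH_*}.\tag{4.5}
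$$

Equation (3.8) gives $\lambda^2\asymp\beta^2\mathcal P_{\mathcal R}(k)(k/\mu)^{p-1}$, so $\lambda$ is tied to the small observed amplitude. The example (3.9) has $\lambda\simeq0.02$.

For the background (2.3), the potential of [12] satisfies

$$
U_{,\chi}=\frac{\chi_1}{\tau_B^2T^2}(1+d\,y)e^{-y},\qquad T\propto e^{\chi/\chi_1},
$$

for all real $\chi$. Each further derivative acts as $\chi_1^{-1}T\partial_T$. With $\omega=[|\tau_B|\max(T,1)]^{-1}$, this gives

$$
|\partial_\chi^nU|\le C_{n,d}\,\chi_1^{2-n}\omega^2,\qquad |v|\le\chi_1\omega,\qquad |\omega_{,\chi}|\le\omega/\chi_1.
$$

For $\chi_1\le M$, conditions (4.3) hold with $\lambda=1/(\chi_1|\tau_B|)$ and a $d$-dependent $C_0$. The scalar power found in [12] is again proportional to $\lambda^2$. Thus (4.4) holds during the whole of that Genesis phase.

Furthermore, $v=O(T^{-1})$ and every derivative of $U$ is $O(T^{-2})$. By the second bound in (4.2), the vertex of each order differs from that of GR with a massless scalar by $O(T^{-1})$. The cubic case is the scaling found in [12].

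It matters in (4.4) that the potential is kept unexpanded. Its Taylor coefficients contain powers of $1/\chi_1$ and would, taken separately, suggest a lower cutoff.

### 4.3 Local non-Gaussianity

We close with a leading-order separate-universe estimate [21]. It carries no error bound and is not used elsewhere.

In the band of section 3.2, write $\chi=\bar\chi(t+\vartheta)$, with a Gaussian initial time shift $\theta$. To first order in $1/\beta$,

$$
\ddot\vartheta+2\frac{\dot v}{v}\dot\vartheta=3\,[H(t+\theta)-H(t)],
$$

where $v^2\propto Q'$ is evaluated at $t+\theta$. Integrating into the range $1\ll x\ll x_e$ gives

$$
\mathcal R=-H_*\Big\{\theta+3\int J(t)\,[H(t)-H(t-\theta)]\,dt\Big\},\qquad J=Q'\int_t^\infty\frac{dt'}{Q'}.
$$

Since $Q''/Q'$ is positive and increasing, $-1<\dot J<0$. Expanding to second order in $\theta$, we find

$$
f_{\rm NL}^{\rm loc}\simeq-\frac{5}{2H_*}\int_{-\infty}^0\dot J\dot H\,dt\in\Big(0,\frac52\Big),\tag{4.6}
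$$

which is compatible with the measured value $-0.9\pm5.1$ [22].

## 5 Conclusion

VCDM with one canonical scalar admits a geodesically complete history from Minkowski spacetime to a radiation-like era of GR. Its curvature spectrum after the exit is a conserved power law with the observed amplitude and tilt, without a spectator or a long inflationary stage. The scalar kinetic coefficient is always positive. Negative values of $c_{\mathcal R}^2$ cannot be avoided altogether, but they are confined to $k<k_{\rm IR}$.

The gravitational vertices form a convergent series and approach those of GR in the Minkowski limit. Together with the bound on the potential, this extends the cubic, asymptotic result of [12] to all orders and to finite times.

Our bounds concern classical vertices, and we have not evaluated their numerical constants. Loops and the radiative stability of the reconstructed potentials are not addressed. The small value of $\delta$ is an input, and the decay of the scalar into Standard Model particles has been assumed rather than modeled.

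## A Background and mode estimates

### A.1 Background

For $x\le0$, we have $\ell=-x/p+\ln(1+e^{x/p})$. Hence $Q'\asymp(1+|x|)^{-p-1}$, and the $j$th derivatives of $\ln Q$ and $\ln Q'$ are $O((1+|x|)^{-j})$.

For $x\ge0$, we have $e^x\le Q\le2e^x$ and $0.7<Q'/Q<1$. The derivatives of $Q'/Q$ are $O(e^{-x/p})$.

For $x\le x_e$, we have $H_E\asymp H_*$ and $\epsilon_E\asymp\delta Q'$. For $x\ge x_e$,

$$
(\delta Q)^{-1}\le2e^{x_e-x},\qquad \epsilon_E\asymp1,\qquad H_E\asymp\frac{H_*}{1+(x-x_e)/\beta}.
$$

With $\omega$ as in (4.5), it follows that $H$ and $\epsilon_EH_E$ are $O(\omega)$. For $j\le3$, the $j$th time derivatives of $\ln\epsilon_E$ and $\ln(1+F)$ are $O(\omega^j)$. Using $v=MH_E\sqrt{2\epsilon_E}$, $\partial_t\ln H_E=-\epsilon_EH_E$ and $1\le(p+1)/2<2$, we obtain

$$
|\partial_t^j\ln v|+|\partial_t^{j-1}H|\le C\omega^j\quad(j=1,2,3),\qquad \frac{\omega^2}{C\lambda}\le v\le CM\omega.\tag{A.1}
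$$

The scalar equation gives

$$
U_{,\chi}=-\dot v-3Hv,\qquad U_{,\chi\chi}=-\frac{\ddot v}{v}-3H\frac{\dot v}{v}-3\dot H.\tag{A.2}
$$

Therefore $|U_{,\chi}|\le C\omega v$, $|U_{,\chi\chi}|\le C\omega^2$ and $|U_{,\chi\chi\chi}|\le C\omega^3/v\le C\lambda\omega$. Also $|\omega_{,\chi}|\le\omega^2/v\le C\lambda$. The first three derivatives of $U$ vanish in the past, so its constant continuation is $C^3$, and we set $\omega=0$ there. This proves (4.3).

### A.2 Modes during Genesis

For $t\le0$, let $Y=(\xi,a^3P)$ and define

$$
\Omega=k+\omega,\qquad \|Y\|=\Omega|\xi|+|a^3P|,\qquad \nu=1+p/2,\qquad W=\Omega^{\nu+1/2}.
$$

Call a linear system *controlled* if its propagator from $t'$ to $t\ge t'$ has norm at most $CW(t)/W(t')$. Suppose that its generator is changed by a term whose norm has integral $\eta=O(1)$. By Duhamel's formula and Gronwall's inequality, the new system is also controlled. Solutions with the same data differ by a relative amount $O(\eta)$ in the norm $\sup\|Y\|/W$. The data may be imposed at $-\infty$.

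Our reference system is

$$
\ddot\xi+\Big(k^2-\frac{\nu^2-1/4}{t^2}\Big)\xi=0,\qquad x\le-1.\tag{A.3}
$$

Its two real Bessel solutions have Wronskian $2/\pi$ and norms bounded by $Ck^{-\nu}\Omega^{\nu+1/2}$ and $Ck^\nu\Omega^{1/2-\nu}$. Since $|\det(Y_1,Y_2)|\le\|Y_1\|\|Y_2\|/\Omega$, the system is controlled. The solutions $|t|^{1/2\mp\nu}$ give the same conclusion at $k=0$.

Call (3.1) without its $m^2$ and $\zeta$ terms the *test system*, and set $t_1=-(k\mu)^{-1/2}$. We need three comparisons.

1. For $x\le-1$, we have $a-1=O(|x|^{-11})$. Equations (2.6) and (A.2) give $t^2U_{,\chi\chi}=\frac14-\nu^2+O(|x|^{-11}+\delta|x|^{-p})$. The test generator thus differs from that of (A.3) by $O(\Omega|x|^{-11}+\delta\omega|x|^{-p})$. Its integral up to $t_1$ is $O(k/\mu+\delta)$.
2. The remaining terms in (3.1) change the coefficients of $P^2$, $P\xi$ and $\xi^2$ by at most $Cv^2/(Mk)^2$ times $1$, $\omega$ and $\Omega^2$, respectively. The generator changes by $O(\Omega v^2/(Mk)^2)$. Its integral over $t\le0$ is $O(k_{\rm IR}^2/k^2)$.
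3. On $[t_1,0]$ we have $\Omega\asymp\omega$. Dropping $k^2$ from the test system changes its generator by $O(k^2/\omega)$, with integral $O(k/\mu)$.

All three errors are $O(\varepsilon)$, since $k\le H_*$ implies $\beta\delta\le\varepsilon$. The $k=0$ test system is controlled on all of $t\le0$. This follows from the first comparison and from the bound $O(\mu)$ on its generator for $-1\le x\le0$.

In the past, $v\simeq v_0|t|^{1/2-\nu}$, where $v_0^2=4M^2H_*^2\delta(p/\mu)^{p+1}$. Write the $k=0$ test solution with this asymptotic form as $v\Theta$. By (A.2), $\partial_t(a^3v^2\dot\Theta)=3a^3v^2\dot H\Theta$, so

$$
\Theta(t)=1+3\int_{-\infty}^tdt'\,\dot H(t')\Theta(t')\int_{t'}^t\frac{(a^3v^2)(t')}{(a^3v^2)(t'')}\,dt''.\tag{A.4}
$$

The inner integral is at most $C|t'|$, and $\int_{-\infty}^0|t\dot H|dt\le C/\beta$. Iteration gives $\Theta=1+O(1/\beta)$ and $\dot\Theta=O(H_*)$. The negative part of $\dot H$ is at most $C\delta H_*^2/(1+F)$, and without it the kernel is positive. Hence $\Theta\ge1-C\delta$ and $\dot\Theta\ge-C\delta\mu$.

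Up to a phase, the vacuum solution of (A.3) is $\frac12\sqrt{\pi|t|}\,H^{(1)}_\nu(k|t|)$. At $t_1$, it and its derivative agree with those of $\theta_kv_0|t|^{1/2-\nu}$ to relative order $k^2t_1^2=k/\mu$, where

$$
|\theta_k|=\frac{\Gamma_{\rm E}(\nu)}{2\sqrt\pi\,v_0}\Big(\frac2k\Big)^\nu.\tag{A.5}
$$

We apply comparisons 1 and 2 before $t_1$, and comparisons 2 and 3 after it. Since $v_0W(0)\asymp\mu v(0)$, the exact mode at $t=0$ obeys

$$
\frac\xi v=\theta_k[\Theta+O(\varepsilon)],\qquad \zeta=\frac{v^2}{D}\theta_k[\dot\Theta-3H\Theta+O(\mu\varepsilon)].\tag{A.6}
$$

### A.3 Modes in the GR era

At $\sigma=0$, the constraint (3.9) of [12] reads

$$
\dot{\mathcal R}=-3H^2\frac\xi v-\frac{2M^2Hk^2}{a^2v^2}\zeta.
$$

With $v^2/D\le k_{\rm IR}^2/k^2$, eq. (A.6) gives at $t=0$

$$
\mathcal R=-H\theta_k[\Theta+O(\varepsilon)],\qquad \dot{\mathcal R}=-H\theta_k[\dot\Theta+O(\mu\varepsilon)].
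$$

For $t\ge0$, the exact equation is $\partial_t(a^3\epsilon\dot{\mathcal R})=-k^2a\epsilon\mathcal R$. Because $a^2\epsilon$ increases, two integrations give

$$
\big|\mathcal R(t)-\mathcal R(0)-I(t)\dot{\mathcal R}(0)\big|\le\frac{k^2\tau^2}{2}\sup_{[0,t]}|\mathcal R|,\qquad I(t)=\int_0^t\frac{(a^3\epsilon)(0)}{(a^3\epsilon)(t')}\,dt'.\tag{A.7}
$$

Equation (2.9) implies $\epsilon(0)/\epsilon\le2(e^{-x}+\delta)$. Since $\epsilon<2$, the product $a^2H$ increases, so $\int_0^\infty dt/a^3\le C/H_*$. Thus $I(\infty)\le C/\mu$, and $I(\infty)-I(t)\le C\beta\delta/\mu$ for $t\ge t_e$. It follows that

$$
\mathcal R(t)=-H_*\theta_k[\mathcal T+O(\varepsilon)],\qquad \mathcal T=\frac{H(0)}{H_*}\big[\Theta(0)+I(\infty)\dot\Theta(0)\big].\tag{A.8}
$$

The bounds below (A.4) give $1-C\delta\le\mathcal T\le1+C/\beta$. Substituting (A.5) and (A.8) in $\mathcal P_{\mathcal R}=k^3|\mathcal R|^2/(2\pi^2)$ proves (3.8).

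## B Convergence of the reduced Hamiltonian

The rescalings in (4.1), together with $v\to v/(ME)$, remove $M$ and $E$ from (2.14)–(2.16). They leave an overall factor $M^2/E$ in $\mathsf E$. We therefore set $M=E=1$, assume $|v|\le C_0$, and allow complex fields. Let $\mathcal Y=L^1\cap L^2$ and $\mathcal Z=L^2\cap L^4$. A product of two elements of $\mathcal Z$ lies in $\mathcal Y$.

### B.1 Inverse operators

We use $\mathcal S\in\mathcal Y$ as the unknown and put $u=\frac14G_m*\mathcal S$, where $G_m=e^{-m|\mathbf x|}/(4\pi|\mathbf x|)$. With $[u]=\|u\|_\infty+\|\partial u\|_4+\|\partial^2u\|_2$, we have

$$
[u]\le C\|\mathcal S\|_{\mathcal Y},\qquad m\|u\|_2^2\le C\|\mathcal S\|_1^2,\qquad [\,u-u|_{m=0}\,]\le Cm\|\mathcal S\|_1.\tag{B.1}
$$

To see this, note first that $\|\partial u\|_4^2\le C\|u\|_\infty\|\partial^2u\|_2$, so the middle term of $[u]$ needs no separate estimate. The first bound follows from Plancherel's theorem and from splitting $G_m\le G_0$ at $|\mathbf x|=1$. The second, needed only for $m>0$, follows from $\|G_m\|_2^2=1/(8\pi m)$. For the third, $|G_m-G_0|\le m/(4\pi)$, while $\partial_i\partial_j(G_m-G_0)$ has a Fourier transform of modulus at most $m^2/(k^2+m^2)$ and hence $L^2$ norm $O(m^{3/2})$.

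In particular,

$$
\|v^2u^2\|_{\mathcal Y}\le C|v|\,\|\mathcal S\|_{\mathcal Y}^2.\tag{B.2}
$$

The longitudinal traceless solution of $\partial_jb^{ij}=j_i$ is $b=\mathcal Bj$, where in Fourier space

$$
(\mathcal Bj)_{il}=-\frac{i}{k^2}\Big[k_ij_l+k_lj_i-\frac12(\delta_{il}+\hat k_i\hat k_l)\,k\cdot j\Big].\tag{B.3}
$$

The operator $\mathcal B\partial$ is a polynomial in Riesz transforms and is bounded on $\mathcal Z$. By the Hardy–Littlewood–Sobolev inequality, $\mathcal B$ maps $L^{6/5}$ to $L^2$ and $L^{12/7}$ to $L^4$ [23]. It therefore maps $\mathcal Y$ to $\mathcal Z$.

### B.2 Solution of the constraints

Equations (2.14) and (2.15) form a fixed-point equation $Z=\Phi_v(X,Z)$ for $Z=(\mathcal S,b)\in\mathcal Y\times\mathcal Z$. Sobolev's inequality places $h$ in $L^2\cap L^\infty$, and places $\partial h$, $s_T$, $\xi$, $\partial\xi$ and $P$ in $\mathcal Z$.

Because $h$ is transverse and traceless, $\sqrt g-1$, $\partial_i(\sqrt g\,g^{ij})$ and $R_g$ have no linear terms. Every term of (2.15) is therefore a function of $(u,h)$, analytic near zero, times one of

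$$
h\,\partial^2u,\quad h\,\partial h\,\partial u,\quad h\,\partial^2h,\quad(\partial h)^2,\quad(\partial\xi)^2,\quad s^2,\quad P^2,\quad v^2h^2,\quad v^2u^2,\quad vP,\quad\mathcal U.
$$

Each is bounded in $\mathcal Y$, by Hölder's inequality, (B.1) and (B.2). In (2.14), the square bracket consists of $v\xi$ and terms $O(h)s$, and lies in $\mathcal Z$. The remaining terms lie in $\mathcal Y$.

Thus $\Phi_v$ is holomorphic and bounded on a ball about the origin, with radius and bound independent of $v$. Its only linear terms are $vP$, $\mathcal U$ and $v\xi$, none of which contains $Z$. On a smaller ball, Cauchy's estimates give

$$
\|\Phi_v(X,0)\|\le C\|X\|,\qquad \|D_Z\Phi_v\|\le C(\|X\|+\|Z\|).
$$

For $\|X\|<r$, with $r$ depending only on $C_0$, the map is therefore a contraction with constant $1/2$ on a fixed small ball in $Z$. Its fixed point $Z_v(X)$ is a uniform limit of holomorphic iterates, so it is holomorphic. It is real for real $X$.

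The second term of (2.16) consists of terms of the types $v^2u^2$ and $v^2h^2$. Hence $\mathsf E$ is holomorphic and bounded by $C$ for $\|X\|<r$. Cauchy's formula on the complex line through $X$ gives the first bound in (4.2).

Finally, every term containing $v$ explicitly is $O(|v|)$, by (B.2). The last bound in (B.1) controls the dependence on $m$ through $u$. Thus $\|\Phi_v-\Phi_0\|\le C|v|$, and the contraction property gives $\|Z_v-Z_0\|\le C|v|$. At $v=0$, the constraints are those of GR with $K=0$, and $\mathsf E=-4\int\Delta u$ is the ADM energy. Hence $|\mathsf E-\mathsf E^{\rm GR}|\le C|v|$ throughout the ball. Cauchy's formula gives the second bound in (4.2).

## References

[1] P. Creminelli, A. Nicolis and E. Trincherini, *Galilean Genesis: an alternative to inflation*, arXiv:1007.0027.

[2] M. Libanov, S. Mironov and V. Rubakov, *Generalized Galileons: instabilities of bouncing and Genesis cosmologies and modified Genesis*, arXiv:1605.05992.

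[3] T. Kobayashi, *Generic instabilities of nonsingular cosmologies in Horndeski theory: a no-go theorem*, arXiv:1606.05831.

[4] S. Mironov, V. Rubakov and V. Volkova, *Genesis with general relativity asymptotics in beyond Horndeski theory*, arXiv:1905.06249.

[5] Y. Ageeva, P. Petrov and V. Rubakov, *Horndeski genesis: consistency of classical theory*, arXiv:2009.05071.

[6] H. Gil Choi, P. Petrov and M. Yamaguchi, *Can Horndeski Genesis be nonpathological?*, arXiv:2503.02626.

[7] S. Akama and S. Hirano, *Primordial non-Gaussianity from Galilean Genesis without strong coupling problem*, arXiv:2211.00388.

[8] A. Joyce and J. Khoury, *Strong coupling problem with time-varying sound speed*, arXiv:1107.3550, and references therein.

[9] A. De Felice, A. Doll and S. Mukohyama, *A theory of type-II minimally modified gravity*, arXiv:2004.12549.

[10] A. Ganz, P. Martens, S. Mukohyama and R. Namba, *Bispectrum from inflation/bouncing Universe in VCDM*, arXiv:2407.02882.

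[11] A. Dehghani, G. Geshnizjani and J. Quintin, *Cuscuton bounce beyond the linear regime: bispectrum and strong coupling constraints*, arXiv:2503.01992.

[12] A. Ganz, P. Martens, S. Mukohyama and P. Petrov, *Genesis in Minimally Modified Gravity*, arXiv:2610.37063.

[13] V. E. Volkova and S. A. Mironov, *Cuscuton Genesis*, as cited in Y. A. Ageeva and M. A. Stepanov, arXiv:2610.30269.

[14] J.-L. Lehners, P. McFadden, N. Turok and P. J. Steinhardt, hep-th/0702153; P. Creminelli and L. Senatore, hep-th/0702165; J. Khoury and P. J. Steinhardt, arXiv:0910.2230.

[15] V. A. Rubakov, *Harrison–Zeldovich spectrum from conformal invariance*, arXiv:0906.3693.

[16] J. W. York, *Role of conformal three-geometry in the dynamics of gravitation*, Phys. Rev. Lett. 28 (1972) 1082.

[17] H. Gomes and D. C. Guariento, *Hamiltonian analysis of the cuscuton*, arXiv:1703.08226.

[18] P. Roser and A. Valentini, *Cosmological perturbation theory with York time*, arXiv:1511.03320.

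[19] A. De Felice, K. Maeda, S. Mukohyama and M. C. Pookkillath, *Comparison of two theories of Type-IIa minimally modified gravity*, arXiv:2204.08294.

[20] Planck collaboration, *Planck 2018 results. X. Constraints on inflation*, arXiv:1807.06211.

[21] D. H. Lyth, K. A. Malik and M. Sasaki, *A general proof of the conservation of the curvature perturbation*, astro-ph/0411220.

[22] Planck collaboration, *Planck 2018 results. IX. Constraints on primordial non-Gaussianity*, arXiv:1905.05697.

[23] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press (1970), chapters II, III and V.
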